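\documentclass[aps,pre,groupedaddress]{revtex4-2}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Stochastic quantum thermal machines and the sharp limits on their three types of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quantum jump trajectories of the Scovil--Schulz-DuBois (SSDB) machine are known to consist of heat-engine (H), refrigeration (R), and neutral (N) cycles. We extend these cycles by a first-return rule to every finite-dimensional Lindblad machine with two heat baths, allowing any number of excitations and any time-dependent driving. For every initial state and duration, the mean number of H- and R-cycles exceeds that of N-cycles by at most one quarter of the entropy production. For machines that, like the SSDB machine, conserve an excitation number and exchange quanta of one frequency with each bath, we determine exactly the closure of the set of attainable cycle probabilities. In particular, the probability of an N-cycle is at least $1/[1+\cosh({\cal A}/2)]$, where $\cal A$ is the entropy produced in an H-cycle. At the Carnot efficiency, at least half of all cycles are therefore neutral. A strongly driven SSDB machine with matched bath couplings approaches this limit, and no additional levels or control can improve on it.
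\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The three-level maser of Scovil and Schulz-DuBois (SSDB)~\cite{Scovil1959} is the oldest model of a quantum heat engine and is still a standard testing ground for quantum thermodynamics. Its mean performance has long been understood~\cite{Geva1994,Boukobza2007}, and recent studies have concentrated on its fluctuations and on uncertainty relations~\cite{Kalaee2021,Menczel2021,Li2026,Singh2026}.

A more detailed picture comes from the quantum jump trajectory (QJT). Liu and Gu~\cite{Liu2024} showed that a QJT of the SSDB machine is a random sequence of three types of cycles. An H-cycle carries a quantum from the hot bath to the cold bath, an R-cycle does the reverse, and an N-cycle exchanges a quantum back and forth with a single bath. They solved the statistics of these cycles and traced the loss of power at high temperature to the growing probability of the N-cycle. Independently, Hegde, Potts, and Landi~\cite{Hegde2025} constructed the same cycles for all machines that hold at most one excitation, and called the prevalence of N-cycles intermittency. Related frameworks for classical Markov processes have since been developed under the name of stochastic excursions~\cite{Fiusa2025,Fiusa2026}.

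These results lead to a natural question: Can a better machine avoid the N-cycles? References~\cite{Liu2024,Hegde2025} calculate the cycle probabilities once a master equation is given, but they do not say which probabilities are possible. Hegde {\it et al.} found that N-cycles are the majority in a maser with equal bath couplings, and they proposed to ``{\it optimize the intermittency for fixed efficiency and output power}''. They also noted that a machine with several excitations does not reveal which absorption belongs to which emission, and for this reason they excluded such machines. It thus appears conceivable that more levels, more excitations, interference, or well-timed control could eliminate the N-cycles. In this paper, we prove that they cannot, and we find the exact limits on all three probabilities.

The closest earlier bound that we know of is classical. Skinner and Dunkel~\cite{Skinner2021} observed that a stationary Markov process must dissipate if it tends to pass through a set of hidden states instead of returning to where it came from. They reduced the least dissipation compatible with such two-step statistics to a numerical optimization, and solved the time-symmetric case analytically. For a classical stationary machine with one excitation, our inequality is a closed-form bound for their problem, and its zero-current case is theirs. Their argument rearranges a network of classical states and assumes that there is no time-dependent driving. The argument given here is different. It covers coherent dynamics, arbitrary driving, finite times, and nested cycles.

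The paper proceeds as follows. Section~\ref{sec2} specifies the machines and their QJTs. Section~\ref{sec3} defines the three types of cycles without the single-excitation restriction. In Sec.~\ref{sec4}, we bound the mean numbers of cycles by the entropy production and determine the attainable probabilities. Section~\ref{sec5} draws the consequences for efficiency and power, and Sec.~\ref{sec6} concludes. Two appendices contain the longer parts of the proofs.

\section{Unraveling a general machine into quantum jump trajectories}
\label{sec2}

We consider a system of finite dimension in contact with two heat baths at temperatures $T_1>T_2$, and set $\hbar=k_B=1$. Its density matrix obeys
\begin{equation}
\label{QME}
\partial_t\rho=-{\rm i}[H,\rho]+\sum_\mu\left({\cal D}[V_\mu^-]+{\cal D}[V_\mu^+]\right)\rho+\sum_\nu{\cal D}[W_\nu]\rho,
\end{equation}
where ${\cal D}[V]\rho=V\rho V^\dagger-\frac12\{V^\dagger V,\rho\}$. Each of the finitely many channels $\mu$ belongs to one bath. The operators
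\begin{equation}
\label{LDB}
V_\mu^-=\sqrt{r_\mu^-}\,L_\mu,\qquad V_\mu^+=\sqrt{r_\mu^+}\,L_\mu^\dagger,\qquad r_\mu^-=e^{\omega_\mu/T_\mu}r_\mu^+,
\end{equation}
describe the emission and the absorption of a quantum $\omega_\mu$, and $T_\mu$ is the temperature of that bath. The optional operators $W_\nu$ describe dephasing or work reservoirs. We require $\sum_\nu[W_\nu,W_\nu^\dagger]=0$, so that they cannot lower the entropy of the system. All operators, rates, and frequencies may be piecewise continuous functions of time, bounded on finite intervals. The protocol is fixed in advance, so there is no measurement feedback.

In the standard unraveling~\cite{Breuer2002}, each jump record $\bf X$ is assigned an unnormalized state $\tilde\rho_{\bf X}$, whose trace is the probability density of the record. During $dt$, either one of the jumps $V\in\{V_\mu^\pm,W_\nu\}$ occurs and $\tilde\rho_{\bf X}\to V\tilde\rho_{\bf X}V^\dagger dt$, or no jump occurs and
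\begin{equation}
\label{nojump}
\tilde\rho_{\bf X}\to\tilde\rho_{\bf X}+(G\tilde\rho_{\bf X}+\tilde\rho_{\bf X}G^\dagger)dt,\qquad G=-{\rm i}H-\frac12\sum_V V^\dagger V.
\end{equation}
The sum of $\tilde\rho_{\bf X}$ over all records is $\rho(t)$. Let $\Delta m$ and $\Delta n$ be the net numbers of quanta absorbed from the $T_1$- and $T_2$-baths during $[0,t]$, and let $Q_1$ and $Q_2$ be the corresponding heats. With angular brackets denoting averages over QJTs, the entropy production is~\cite{Spohn1978}
\begin{equation}
\label{EP}
\Sigma=S[\rho(t)]-S[\rho(0)]-\frac{\langle Q_1\rangle}{T_1}-\frac{\langle Q_2\rangle}{T_2},
\end{equation}
where $S$ is the von Neumann entropy. We write $\cal K$ for the mean total number of emissions and absorptions during $[0,t]$.

Our finite-time results hold for every Eq.~(\ref{QME}). For the large time limit, we single out the {\it SSDB-type machines}, which have two further properties. First, all channels of the $T_i$-bath have the same constant frequency $\omega_i$, with $\omega_1>\omega_2$. Second, there is a fixed Hermitian excitation number $\mathsf N$ such that
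\begin{equation}
\label{number}
[\mathsf N,H]=[\mathsf N,W_\nu]=0,\qquad[\mathsf N,L_\mu]=-L_\mu.
\end{equation}
Let $\ell$ be the difference between the largest and smallest eigenvalues of $\mathsf N$. The SSDB machine has $L_i=|i\rangle\langle3|$, $H=\Omega(|1\rangle\langle2|+|2\rangle\langle1|)$, and $\mathsf N=|3\rangle\langle3|$. The single-excitation condition of Ref.~\cite{Hegde2025} is Eq.~(\ref{number}) with a projector $\mathsf N$, so that $\ell=1$. Interacting spin chains and collective spins provide examples with large $\ell$.

\section{Three types of cycles}
\label{sec3}

In Ref.~\cite{Liu2024}, a cycle begins when the atom leaves $|3\rangle$ and ends when it first returns. We keep the idea of a first return but apply it to the net number of absorbed quanta. Every emission opens a cycle, and the cycle is closed by the absorption that first restores this number to its value before the emission. Equivalently, an absorption closes the most recently opened cycle that is still open, in the way that parentheses are matched. An absorption that finds no open cycle remains unpaired. The jumps $W_\nu$ are ignored.

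A closed cycle is an H-cycle if it is opened by the $T_2$-bath and closed by the $T_1$-bath. It is an R-cycle if the two baths act in the opposite order, and an N-cycle if the same bath opens and closes it. For example, an emission into the cold bath, an emission into the hot bath, and two absorptions from the hot bath form an N-cycle nested inside an H-cycle. We denote the numbers of cycles closed during $[0,t]$ by $\#_H$, $\#_R$, and $\#_N$, and their sum by $\#$.

With several excitations, this pairing is a definition, and it uses only the observed record. For $\ell=1$, no nesting occurs and the known cycles are recovered. Reference~\cite{Hegde2025} lets an absorption open the cycle. Our results hold in that convention as well, because it amounts to $L_\mu\to L_\mu^\dagger$, $\omega_\mu\to-\omega_\mu$, and an exchange of the names H and R, and the proofs never use the sign of $\omega_\mu$.

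In an SSDB-type machine, the cycles account for all but a bounded number of jumps. A piece of a QJT with net absorption $c$ is represented by an operator $O$ with $[\mathsf N,O]=cO$, and such an operator vanishes if $|c|>\ell$. All unpaired absorptions precede all emissions that remain open. If we cut the QJT just after the last unpaired absorption, the net absorptions of the two pieces count these two kinds of jumps. Hence, there are at most $\ell$ of each kind, and in every QJT
\begin{equation}
\label{tight}
|\Delta m-(\#_H-\#_R)|\le\ell,\qquad|\Delta n+(\#_H-\#_R)|\le\ell.
\end{equation}
Since $S$ is bounded, it follows that
\begin{equation}
\label{longtime}
{\cal K}=2\langle\#\rangle+O(1),\qquad\Sigma={\cal A}\langle\#_H-\#_R\rangle+O(1),\qquad{\cal A}=\frac{\omega_2}{T_2}-\frac{\omega_1}{T_1}.
\end{equation}
The affinity $\cal A$ is the entropy produced in one H-cycle.

To calculate with the cycles, we assign the label $s_\mu=+1$ to the channels of the hot bath and $s_\mu=-1$ to those of the cold bath. Let $b_k[{\bf X}]$ be the label of the $k$-th most recently opened cycle among those still open, with $b_k=0$ if fewer than $k$ are open. We define the Hermitian operators
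\begin{equation}
\xi_k(t)=\sum_{\bf X}b_k[{\bf X}]\,\tilde\rho_{\bf X},\qquad k=1,2,\dots,
\end{equation}
where the sum includes integrals over the jump times. An absorption replaces $b_k$ by $b_{k+1}$. An emission in channel $\mu$ replaces $b_k$ by $b_{k-1}$ for $k\ge2$ and sets $b_1=s_\mu$. The rules of Sec.~\ref{sec2} therefore give
\begin{equation}
\label{hierarchy}
\partial_t\xi_k=G\xi_k+\xi_kG^\dagger+\sum_\nu W_\nu\xi_kW_\nu^\dagger+\sum_\mu\left(V_\mu^+\xi_{k+1}V_\mu^{+\dagger}+V_\mu^-\xi_{k-1}V_\mu^{-\dagger}\right),
\end{equation}
with $\xi_k(0)=0$. In the term of channel $\mu$, the symbol $\xi_0$ stands for $s_\mu\rho$. The product of the opening and closing labels is $+1$ for an N-cycle and $-1$ otherwise. Thus the mean excess of H- and R-cycles over N-cycles,
\begin{equation}
D=\langle\#_H+\#_R-\#_N\rangle,
\end{equation}
evolves according to
\begin{equation}
\label{Ddot}
\partial_tD=-\sum_\mu s_\mu\tr\left(V_\mu^+\xi_1V_\mu^{+\dagger}\right).
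\end{equation}
For an SSDB-type machine, $\xi_k=0$ when $k>\ell$. Equations~(\ref{tight})--(\ref{Ddot}) then yield the mean rates $\overline{\cal C}_H$, $\overline{\cal C}_R$, and $\overline{\cal C}_N$ of the three cycles from a finite linear system, even when the jumps do not form a semi-Markov process.

\section{Statistics of cycles}
\label{sec4}

\subsection{Mean numbers of cycles}

Our first main result holds for every Eq.~(\ref{QME}), every initial state, and every duration with ${\cal K}>0$:
\begin{equation}
\label{main1}
\Sigma\ge2{\cal K}\,y\artanh y,\qquad y=\max\left\{\sqrt{\frac{2D_+}{\cal K}},\ \frac{|\langle\Delta m\rangle|+|\langle\Delta n\rangle|}{\cal K}\right\},
\end{equation}
where $x_+=\max(x,0)$. Because $\artanh y\ge y$, it implies
\begin{equation}
\label{quarter}
\langle\#_H\rangle+\langle\#_R\rangle-\langle\#_N\rangle\le\frac{\Sigma}{4}.
\end{equation}
Every H- or R-cycle in excess of the N-cycles costs, on average, at least four units of entropy. There is no boundary term, no dependence on the dimension, and no correction for coherence. The second entry of the maximum in Eq.~(\ref{main1}) is a known type of trade-off between current, activity, and dissipation~\cite{Vo2022,VanVu2023}. The new information is in the first entry, which involves the order of the jumps and can be positive even when all currents vanish.

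To derive Eq.~(\ref{main1}), we may assume that $\rho(0)$ has full rank, since $\Sigma$, $\cal K$, $D$, $\langle\Delta m\rangle$, and $\langle\Delta n\rangle$ are continuous in $\rho(0)$. Then $\rho(t)\ge U\rho(0)U^\dagger>0$, where $U$ is the invertible no-jump propagator. Following Refs.~\cite{Funo2019,VanVu2023}, we write $\rho(t)=\sum_mp_m|m\rangle\langle m|$ and introduce the fluxes
\begin{equation}
\label{fluxes}
f^-_{\mu mn}=r_\mu^-p_n|\langle m|L_\mu|n\rangle|^2,\qquad f^+_{\mu mn}=r_\mu^+p_m|\langle m|L_\mu|n\rangle|^2.
\end{equation}
Below, we suppress the indices $\mu,m,n$, sum over them, and omit terms in which both fluxes vanish. The central step is the inequality
\begin{equation}
\label{key}
D\le\frac12\int_0^tdt'\sum\frac{(f^--f^+)^2}{f^-+f^+}.
\end{equation}
Its right-hand side is a multiple of the pseudo entropy production~\cite{Shiraishi2021}. The operators $\xi_k$ describe how much the state of the machine remembers about the baths that opened the pending cycles. A machine needs this memory to close a cycle preferentially with the other bath. Appendix~\ref{appA} proves Eq.~(\ref{key}) by measuring the memory with the quantum Fisher metric, which neither the Hamiltonian nor the nested cycles can increase.

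It remains to compare Eq.~(\ref{key}) with $\Sigma$. A jump operator $V$ contributes $\sum_{mn}|\langle m|V|n\rangle|^2p_n\ln(p_n/p_m)$ to $\partial_tS$. Since $p_n\ln(p_n/p_m)\ge p_n-p_m$, the total contribution of the $W_\nu$ is at least $\sum_\nu\tr(\rho[W_\nu^\dagger,W_\nu])=0$. Adding the heat terms and using Eq.~(\ref{LDB}), we have
\begin{equation}
\label{EPflux}
\Sigma\ge\int_0^tdt'\sum(f^--f^+)\ln\frac{f^-}{f^+}=2{\cal K}\,\mathbb E[u\artanh u].
\end{equation}
Here, $u=|f^--f^+|/(f^-+f^+)$, and $\mathbb E$ averages over $\mu,m,n,t'$ with the normalized weight $(f^-+f^+)dt'/{\cal K}$. Equation~(\ref{key}) reads $2D\le{\cal K}\,\mathbb E[u^2]$. In addition,
\begin{equation}
|\langle\Delta m\rangle|+|\langle\Delta n\rangle|\le{\cal K}\,\mathbb E[u]\le{\cal K}\sqrt{\mathbb E[u^2]}.
\end{equation}
Hence, $y^2\le\mathbb E[u^2]$. The function $\sqrt x\artanh\sqrt x=\sum_{j\ge0}x^{j+1}/(2j+1)$ is increasing and convex on $[0,1)$, so Jensen's inequality turns Eq.~(\ref{EPflux}) into Eq.~(\ref{main1}).

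\subsection{Attainable probabilities of cycles}

We now consider SSDB-type machines for which $\langle\#\rangle\to\infty$. The probability $P_H$ is the large time limit of $\langle\#_H\rangle/\langle\#\rangle$, and $P_R$ and $P_N$ are defined likewise. If the protocol is such that this triple has no limit, any of its accumulation points may be used. Dividing Eq.~(\ref{main1}) by $\langle\#\rangle$ and using Eqs.~(\ref{tight}) and~(\ref{longtime}), we obtain
\begin{equation}
\label{main2}
4y\artanh y\le{\cal A}\,(P_H-P_R),\qquad y=\max\left\{\sqrt{(1-2P_N)_+},\ |P_H-P_R|\right\}.
\end{equation}

Our second main result is that there is no other restriction. {\it For given $\omega_1$, $\omega_2$, $T_1$, and $T_2$, the closure of the set of triples $(P_H,P_R,P_N)$ realized by SSDB-type machines is exactly the set of probability vectors that satisfy Eq.~(\ref{main2}).} Appendix~\ref{appB} proves this by constructing machines that come arbitrarily close to every such vector. They all have $\ell=1$, so the same set is also the exact answer within the single-excitation class.

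Because $|P_H-P_R|\le y$, Eq.~(\ref{main2}) requires $y\le\tanh(|{\cal A}|/4)$. This gives the sharp limits
\begin{equation}
\label{floor}
P_N\ge\frac{1}{1+\cosh({\cal A}/2)},\qquad|P_H-P_R|\le\tanh\frac{|{\cal A}|}{4},\qquad\max(P_H,P_R)\le\frac{1}{(1+e^{-|{\cal A}|/2})^2}.
\end{equation}
The intermittency measure of Ref.~\cite{Hegde2025}, the ratio $P_N/(P_H+P_R)$, is therefore at least $1/\cosh({\cal A}/2)$. Rescaling the whole generator changes the power and leaves the probabilities unchanged. For this measure, Eq.~(\ref{floor}) thus solves the optimization proposed there, at any prescribed power.

Let us see where the original SSDB machine stands. The resonant solution of Ref.~\cite{Liu2024} can be written as
\begin{equation}
\label{SSDB}
P_H=\frac{\kappa\,r_1^+r_2^-}{(r_1^++r_2^+)(r_1^-+r_2^-)},\qquad P_R=\frac{\kappa\,r_1^-r_2^+}{(r_1^++r_2^+)(r_1^-+r_2^-)},\qquad\kappa=\frac{4\Omega^2}{4\Omega^2+r_1^+r_2^+}.
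\end{equation}
We define the mismatch $\chi$ by $e^{2\chi}=r_1^+r_1^-/(r_2^+r_2^-)$ and use $e^{\cal A}=r_1^+r_2^-/(r_1^-r_2^+)$. Then
\begin{equation}
\label{SSDB2}
P_H+P_R=\frac{\kappa\cosh({\cal A}/2)}{\cosh({\cal A}/2)+\cosh\chi},\qquad P_H-P_R=\frac{\kappa\sinh({\cal A}/2)}{\cosh({\cal A}/2)+\cosh\chi}.
\end{equation}
For matched couplings, $\chi=0$, and strong driving, $\kappa\to1$, all three limits in Eq.~(\ref{floor}) are reached simultaneously. In this sense, the three-level maser is optimal among all SSDB-type machines.

The limits are also attained exactly, and for any $\ell$. Suppose that both baths couple with constant rates through the same operator $L$, such as the lowering operator of a collective spin. For a qubit, this is the form taken by a frequency-modulated machine whose baths are resonant with different sidebands~\cite{Gelbwaser2013}. The evolution then depends only on $r_1^\pm+r_2^\pm$, and the bath responsible for each jump is an independent random choice with weights $r_1^\pm$ and $r_2^\pm$. Hence, Eq.~(\ref{SSDB}) holds with $\kappa=1$. At $\chi=0$, the large time limit of $D/\Sigma$ is $\tanh({\cal A}/4)/{\cal A}$, which tends to $1/4$ as ${\cal A}\to0$. The constant in Eq.~(\ref{quarter}) therefore cannot be improved.

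These formulas separate two origins of the N-cycles. When $T_1$ is raised at fixed couplings and fixed $\Omega$, we have $\kappa\to0$ and $\chi\to\infty$, so that $P_N\to1$. This is the effect found by Liu and Gu. It is kinetic, since the lower limit in Eq.~(\ref{floor}) decreases with $T_1$ in the engine regime. The remainder is thermodynamic. For the cold bath used in Ref.~\cite{Liu2024}, $\omega_2/T_2=\ln3$, and every engine has $0<{\cal A}<\ln3$. Consequently, no SSDB-type engine using this bath and frequency can reduce $P_N$ below $2\sqrt3-3\approx0.46$, however hot the other bath is.

\section{Efficiency and coefficient of performance}
\label{sec5}

By Eq.~(\ref{tight}), the ratio $Q_2/Q_1$ tends to $-\omega_2/\omega_1$ along every QJT of an SSDB-type machine in which $|\#_H-\#_R|\to\infty$. The work output is $Q_1+Q_2$ up to a bounded change of internal energy. The constancy of the efficiency and of the coefficient of performance in single trajectories~\cite{Liu2024} thus persists for nested cycles:
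\begin{equation}
\eta_e=1-\frac{\omega_2}{\omega_1},\qquad c_p=\frac{\omega_2}{\omega_1-\omega_2}.
\end{equation}
Their distances from the Carnot values $\eta_C=1-T_2/T_1$ and $c_C=T_2/(T_1-T_2)$ are fixed by the affinity. Specifically, $\eta_C-\eta_e=T_2{\cal A}/\omega_1$ for an engine, and $1/c_p-1/c_C=T_1|{\cal A}|/\omega_2$ for a refrigerator. Equation~(\ref{floor}) is then equivalent, in its first part, to the sharp bounds
\begin{equation}
\label{eff}
\eta_e\le\eta_C-\frac{4T_2}{\omega_1}\artanh\sqrt{(1-2P_N)_+},\qquad\frac1{c_p}\ge\frac1{c_C}+\frac{4T_1}{\omega_2}\artanh\sqrt{(1-2P_N)_+}.
\end{equation}
Any machine in which fewer than half of the cycles are neutral must stay a definite distance away from the Carnot limit.

Finally, the first two limits in Eq.~(\ref{floor}) give $|P_H-P_R|\le P_N\sinh(|{\cal A}|/2)$. The mean power of an engine therefore satisfies
\begin{equation}
\label{power}
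\overline{\cal P}=(\omega_1-\omega_2)(\overline{\cal C}_H-\overline{\cal C}_R)\le(\omega_1-\omega_2)\,\overline{\cal C}_N\sinh\frac{\cal A}{2},
\end{equation}
with equality at $\kappa=1$ and $\chi=0$. The cooling power of a refrigerator is likewise at most $\omega_2\overline{\cal C}_N\sinh(|{\cal A}|/2)$. Although N-cycles deliver no work, a machine cannot deliver power without performing them at a proportionate rate.

\section{Conclusions}
\label{sec6}

We have extended the three types of cycles of the SSDB machine to general Lindblad machines and shown that their statistics obey a universal thermodynamic constraint. At any time, the mean excess of H- and R-cycles over N-cycles is at most a quarter of the entropy production. For SSDB-type machines in the large time limit, the single inequality~(\ref{main2}) describes all attainable cycle probabilities. Neutral cycles are consequently unavoidable, and the matched, strongly driven three-level maser already has as few of them as possible.

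The results assume a finite dimension, local detailed balance, and the absence of feedback, and they concern mean numbers of cycles. We have not determined the attainable set at a fixed dimension, or the finer set in which the N-cycles of the two baths are distinguished. Whether the fluctuations of the cycle rates obey comparable limits also remains open.

\appendix

\section{Proof of the central inequality}
\label{appA}

We prove Eq.~(\ref{key}) for $\rho>0$. For operators $A$ and $B$, define
\begin{equation}
(A,B)={\rm Re}\tr(A\rho B^\dagger),\qquad\|A\|^2=(A,A).
\end{equation}
Let $Z_k$ be the unique Hermitian solution of $2\xi_k=\rho Z_k+Z_k\rho$, that is, the symmetric logarithmic derivative of $\rho$ in the direction $\xi_k$~\cite{Braunstein1994}. We measure the memory of the machine by
\begin{equation}
\Phi(t)=\sum_{k\ge1}\tr(\rho Z_k^2)=\sum_{k\ge1}\tr(\xi_kZ_k).
\end{equation}
Clearly, $\Phi(0)=0$ and $\Phi(t)\ge0$. The following calculation adapts the known formula for the flow of the quantum Fisher information~\cite{Lu2010} to the hierarchy~(\ref{hierarchy}), which has a source and a sink at $k=1$.

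The series causes no difficulty. On a finite interval, let $\gamma$ bound the operator norm of $\sum_\mu V_\mu^{-\dagger}V_\mu^-$. The trace norm of $\xi_k$ is at most the probability of $k$ or more emissions, which is at most $(\gamma t)^k/k!$. Moreover, $\langle m|Z_k|n\rangle=2\langle m|\xi_k|n\rangle/(p_m+p_n)$, and the $p_m$ are bounded away from zero. All series below thus converge absolutely and uniformly, and they may be rearranged and integrated term by term.

Differentiating $\tr(\xi_kZ_k)$ and $\tr(\rho Z_k^2)$ and eliminating $\tr(\xi_k\partial_tZ_k)$, we find
\begin{equation}
\label{Phidot}
\partial_t\Phi=\sum_{k\ge1}\left[2\tr(Z_k\partial_t\xi_k)-\tr(Z_k^2\partial_t\rho)\right].
\end{equation}
We insert Eqs.~(\ref{QME}) and~(\ref{hierarchy}). With $2\xi_k=\rho Z_k+Z_k\rho$, the terms containing $G$ are
\begin{equation}
\label{Gterms}
2\tr[Z_k(G\xi_k+\xi_kG^\dagger)]-\tr[Z_k^2(G\rho+\rho G^\dagger)]=\tr[(G+G^\dagger)Z_k\rho Z_k]=-\sum_V\|VZ_k\|^2.
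\end{equation}
The Hamiltonian has dropped out. A jump $V$ that feeds $\xi_j$ into $\xi_k$, with $j,k\ge1$, contributes
\begin{equation}
\label{Vterms}
2\tr(Z_kV\xi_jV^\dagger)-\tr(Z_k^2V\rho V^\dagger)=2(Z_kV,VZ_j)-\|Z_kV\|^2.
\end{equation}
Together with the term $-\|VZ_j\|^2$ from Eq.~(\ref{Gterms}), this is $-\|Z_kV-VZ_j\|^2$. Only two kinds of terms are left without a partner. One is $-\|V_\mu^+Z_1\|^2$, because an absorption discards the label $b_1$. The other comes from the source $s_\mu V_\mu^-\rho V_\mu^{-\dagger}$ in the equation for $\xi_1$. Hence,
\begin{eqnarray}
\partial_t\Phi&=&\sum_\mu\left[2s_\mu(Z_1V_\mu^-,V_\mu^-)-\|Z_1V_\mu^-\|^2-\|V_\mu^+Z_1\|^2\right]-\sum_{k\ge1}\sum_\nu\|Z_kW_\nu-W_\nu Z_k\|^2\nonumber\\
&&-\sum_{k\ge1}\sum_\mu\left[\|Z_{k+1}V_\mu^--V_\mu^-Z_k\|^2+\|Z_kV_\mu^+-V_\mu^+Z_{k+1}\|^2\right].
\label{identity}
\end{eqnarray}
Equation~(\ref{Ddot}) can be written as $\partial_tD=-\sum_\mu s_\mu(V_\mu^+Z_1,V_\mu^+)$. Dropping the sums over $k$ in Eq.~(\ref{identity}), we obtain
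\begin{equation}
\label{combined}
\partial_t\left(D+\frac\Phi2\right)\le\sum_\mu\left\{s_\mu\left[(Z_1V_\mu^-,V_\mu^-)-(V_\mu^+Z_1,V_\mu^+)\right]-\frac12\|Z_1V_\mu^-\|^2-\frac12\|V_\mu^+Z_1\|^2\right\}.
\end{equation}

We evaluate the right-hand side in the eigenbasis of $\rho$. For a given channel, let $a_{mn}=\langle m|L_\mu|n\rangle$ and $z_{mn}=\langle m|Z_1L_\mu|n\rangle$. Since $L_\mu^\dagger Z_1=(Z_1L_\mu)^\dagger$, the same matrix elements appear in the emission and absorption terms:
\begin{align}
(Z_1V_\mu^-,V_\mu^-)&=r_\mu^-\sum_{mn}p_n\,{\rm Re}(a_{mn}^*z_{mn}),&\|Z_1V_\mu^-\|^2&=r_\mu^-\sum_{mn}p_n|z_{mn}|^2,\nonumber\\
(V_\mu^+Z_1,V_\mu^+)&=r_\mu^+\sum_{mn}p_m\,{\rm Re}(a_{mn}^*z_{mn}),&\|V_\mu^+Z_1\|^2&=r_\mu^+\sum_{mn}p_m|z_{mn}|^2.
\end{align}
Completing the square in each $z_{mn}$ gives
\begin{equation}
s_\mu(r_\mu^-p_n-r_\mu^+p_m)\,{\rm Re}(a_{mn}^*z_{mn})-\frac12(r_\mu^-p_n+r_\mu^+p_m)|z_{mn}|^2\le\frac{|a_{mn}|^2}{2}\frac{(r_\mu^-p_n-r_\mu^+p_m)^2}{r_\mu^-p_n+r_\mu^+p_m}.
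\end{equation}
By Eq.~(\ref{fluxes}), the right-hand side equals $(f^--f^+)^2/[2(f^-+f^+)]$. We sum over $\mu,m,n$ and integrate Eq.~(\ref{combined}) over time. Because $D(0)=\Phi(0)=0$ and $\Phi(t)\ge0$, Eq.~(\ref{key}) follows.

\section{Machines that fill the allowed region}
\label{appB}

Exchanging the roles of the baths exchanges H with R and reverses $\cal A$, so we take ${\cal A}\ge0$. We write $x_i=\omega_i/T_i$, $U=P_H+P_R$, $J=P_H-P_R$, and $y_*=\tanh({\cal A}/4)$. For ${\cal A}>0$, let $Y(J)\ge0$ solve $4Y\artanh Y={\cal A}J$. The probability vectors that satisfy Eq.~(\ref{main2}) form the compact region
\begin{equation}
\label{region}
0\le J\le U,\qquad U\le\frac{1+Y(J)^2}{2},\qquad J\le y_*.
\end{equation}
Any nonzero point $(U,J)$ in it can be scaled up until one of the last two inequalities becomes an equality. It therefore suffices to do three things: approach the arc $U=[1+Y(J)^2]/2$, approach the segment $J=y_*$, and show that an attained $(U,J)$ can be multiplied by any factor in $(0,1]$. For ${\cal A}=0$, the region is $J=0$, $U\le1/2$, and the first and third constructions suffice.

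All the machines below have lower levels $g$, upper levels $e$, $H=0$ in the rotating frame, and no $W_\nu$. The operator $\mathsf N$ projects onto the upper levels. A hot or cold {\it link} is a channel with $L=|g\rangle\langle e|$ that belongs to the corresponding bath. As in Ref.~\cite{Gelbwaser2013}, the difference $\omega_1-\omega_2$ may be supplied by a modulation of the level spacing. Diagonal states remain diagonal, and a cycle is one visit to a lower level. We use unnormalized populations, since the normalization cancels from the probabilities.

{\it The arc.} This construction generalizes the four-state clock of Ref.~\cite{Skinner2021}. Arrange $2n$ levels clockwise on a ring as $e_0,g_1,e_1,\dots,g_n,e_n=e_0$. For $n_+$ values of $i$, the link $e_{i-1}g_i$ is cold and the link $g_ie_i$ is hot. For the other $n_-=n-n_+\le n_+$ values, the order is reversed. Set
\begin{equation}
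b=\frac{n_+-n_-}{n},\qquad y=\tanh\frac{b{\cal A}}{4},\qquad\theta=\ln\frac{1+y}{1-y}=\frac{b{\cal A}}{2}.
\end{equation}
If the links $e_{i-1}g_i$ and $g_ie_i$ belong to the baths $\alpha$ and $\beta$, respectively, choose
\begin{equation}
p(g_i)=e^{x_\alpha-\theta}p(e_{i-1}),\qquad p(e_i)=e^{-x_\beta-\theta}p(g_i).
\end{equation}
These choices are consistent around the ring because $(n_+-n_-){\cal A}=2n\theta$. Let each clockwise rate be $1+y$ divided by the population of the departure level, and each counterclockwise rate be $1-y$ divided by that population. Then Eq.~(\ref{LDB}) holds on every link, and the populations are stationary.

All lower levels are visited equally often. A visit begins with a clockwise jump with probability $(1+y)/2$ and, independently, ends with a clockwise jump with the same probability. It is an N-cycle exactly when the two directions differ. A clockwise passage is an H-cycle at $n_+$ of the levels and an R-cycle at the others, and conversely for a counterclockwise passage. Therefore,
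\begin{equation}
U=\frac{1+y^2}{2},\qquad J=by,\qquad{\cal A}J=4y\artanh y.
\end{equation}
The machine lies on the arc, and the rational values of $b\in[0,1]$ give a dense subset of it.

{\it The segment.} Let ${\cal A}>0$ and $w=e^{{\cal A}/2}$, so that $y_*=(w-1)/(w+1)$. Fix $\Lambda>1$, and take one lower level $g$ and upper levels $e_1,\dots,e_n$. Initially, $g$ has population $q=1$, and $e_k$ has population $e^{-(x_1+x_2)/2}\Lambda^{k/n}$. In the first half of a period, the cold links $ge_k$ are switched on one at a time, for $k=1,\dots,n$, each until $q$ has risen to $\Lambda^{k/n}$. In the second half, the hot links $ge_k$ are switched on for $k=n,\dots,1$, each until $q$ has fallen to $\Lambda^{(k-1)/n}$. The switching times refer to the ensemble populations and are fixed in advance.

Each stroke changes the two populations involved by a relative amount $O(1/n)$. The ratio $f^-/f^+$ of the emission flux to the absorption flux is thus $w+O(1/n)$ in all cold strokes and $w^{-1}+O(1/n)$ in all hot strokes, uniformly in $k$. For large $n$, every stroke ends in a finite time. Each $e_k$ regains exactly what it lost, so the populations are periodic. The formulas that follow hold in the limit $n\to\infty$ at fixed $\Lambda$.

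In one period, there are $(\Lambda-1)/(w-1)$ cold absorptions and $w(\Lambda-1)/(w-1)$ hot absorptions. The number of cycles is their sum, $(\Lambda-1)/y_*$, and the net number of quanta taken from the hot bath is $\Lambda-1$. Hence, $J=y_*$.

To find $P_R$, split $q=q_1+q_2$ according to the bath that opened the current cycle. During the cold strokes, $\partial_tq_1=-f^+q_1/q$ and $\partial_tq=(w-1)f^+$, so the first half period multiplies $q_1$ by $\zeta=\Lambda^{-1/(w-1)}$. During the hot strokes, $\partial_tq_2=-f^+q_2/q$ and $\partial_tq=-(1-w^{-1})f^+$, so the second half multiplies $q_2$ by $\Lambda^{-w/(w-1)}=\zeta/\Lambda$. The value $h$ of $q_1$ at the start of a period therefore follows a contracting affine map, whose fixed point satisfies
\begin{equation}
1-h=\frac{\zeta}{\Lambda}(\Lambda-\zeta h),\qquad\text{or}\qquad h=\frac{\Lambda(1-\zeta)}{\Lambda-\zeta^2}.
\end{equation}
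The number of R-cycles per period is the loss of $q_1$ in the cold strokes, $h(1-\zeta)$. Thus,
\begin{equation}
P_R=y_*\,\frac{\Lambda(1-\zeta)^2}{(\Lambda-1)(\Lambda-\zeta^2)}.
\end{equation}
This continuous function of $\Lambda$ tends to $(w+1)^{-2}=(1-y_*)^2/4$ as $\Lambda\to1$ and to zero as $\Lambda\to\infty$. Accordingly, $U=J+2P_R$ takes all values between $y_*$ and $(1+y_*^2)/2$, and the closure contains the whole segment.

{\it Scaling toward the origin.} In either machine, attach a new lower level $g'$ to $e_1$ by a single hot link, and give it the population $e^{x_1}p(e_1)$. In the ring, this link is always on. In the periodic machine, it is on during an additional stroke at the end of the period, and $p(e_1)$ refers to that stroke. The link carries no net flux, so all other populations and cycle counts are unchanged. Every visit to $g'$ is an N-cycle, and the number of these visits can be chosen freely through the rate of the link. This multiplies $(U,J)$ by an arbitrary factor in $(0,1]$ and completes the proof.

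\begin{thebibliography}{99}

\bibitem{Scovil1959} H. E. D. Scovil and E. O. Schulz-DuBois, Phys. Rev. Lett. {\bf 2}, 262 (1959).

\bibitem{Geva1994} E. Geva and R. Kosloff, Phys. Rev. E {\bf 49}, 3903 (1994).

\bibitem{Boukobza2007} E. Boukobza and D. J. Tannor, Phys. Rev. Lett. {\bf 98}, 240601 (2007).

\bibitem{Kalaee2021} A. A. S. Kalaee, A. Wacker, and P. P. Potts, Phys. Rev. E {\bf 104}, L012103 (2021).

\bibitem{Menczel2021} P. Menczel, E. Loisa, K. Brandner, and C. Flindt, J. Phys. A {\bf 54}, 314002 (2021).

\bibitem{Li2026} Y. Li and F.-L. Zhang, Reduction of thermodynamic uncertainty by a virtual qubit, arXiv:2601.10429.

\bibitem{Singh2026} V. Singh, E. Kwon, and J. S. Lee, Quantum kinetic uncertainty relations: Role of coherence in current fluctuation bounds, arXiv:2611.18037.

\bibitem{Liu2024} F. Liu and J. Gu, Stochastic Scovil--Schulz-DuBois machine and its three types of cycles, arXiv:2409.04124.

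\bibitem{Hegde2025} A. S. Hegde, P. P. Potts, and G. T. Landi, Time-resolved stochastic dynamics of quantum thermal machines, Phys. Rev. Lett. {\bf 134}, 150402 (2025); arXiv:2408.00694.

\bibitem{Fiusa2025} G. Fiusa, P. E. Harunari, A. S. Hegde, and G. T. Landi, Counting observables in stochastic excursions, arXiv:2505.06208; Framework for fluctuating times and counting observables in stochastic excursions, arXiv:2506.05160.

\bibitem{Fiusa2026} G. Fiusa, J. van der Meer, T. Van Vu, V. Wadhia, N. Ares, G. T. Landi, and P. E. Harunari, Thermodynamic inference from excursions into hidden states: theory and quantum-dot experiment, arXiv:2611.37763.

\bibitem{Skinner2021} D. J. Skinner and J. Dunkel, Improved bounds on entropy production in living systems, Proc. Natl. Acad. Sci. U.S.A. {\bf 118}, e2024300118 (2021); arXiv:2011.08765.

\bibitem{Breuer2002} H.-P. Breuer and F. Petruccione, {\it The Theory of Open Quantum Systems} (Oxford University Press, Oxford, 2002).

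\bibitem{Spohn1978} H. Spohn, J. Math. Phys. {\bf 19}, 1227 (1978).

\bibitem{Vo2022} V. T. Vo, T. Van Vu, and Y. Hasegawa, J. Phys. A {\bf 55}, 405004 (2022).

\bibitem{VanVu2023} T. Van Vu and K. Saito, Phys. Rev. X {\bf 13}, 011013 (2023).

\bibitem{Funo2019} K. Funo, N. Shiraishi, and K. Saito, New J. Phys. {\bf 21}, 013006 (2019).

\bibitem{Shiraishi2021} N. Shiraishi, J. Stat. Phys. {\bf 185}, 19 (2021).

\bibitem{Gelbwaser2013} D. Gelbwaser-Klimovsky, R. Alicki, and G. Kurizki, Phys. Rev. E {\bf 87}, 012140 (2013).

\bibitem{Braunstein1994} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. {\bf 72}, 3439 (1994).

\bibitem{Lu2010} X.-M. Lu, X. Wang, and C. P. Sun, Phys. Rev. A {\bf 82}, 042103 (2010).

\end{thebibliography}

\end{document}
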